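# Global strong solutions and Maxwellian asymptotics for the inhomogeneous Navier–Stokes–BGK system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence and uniqueness of strong solutions to the inhomogeneous Navier–Stokes–BGK system on $\mathbb T^3$, with collision frequency equal to the particle density. Strong solutions were previously known on finite time intervals, for small and strictly positive particle distributions. We allow particle vacuum and discontinuous fluid density. Besides small data, we treat nearly homogeneous particle distributions of any size, and cold distributions of any density. The spray becomes monokinetic exponentially fast, and its rescaled velocity profile converges to a local Maxwellian.

## 1. Introduction

For $f(t,x,v)\ge0$ on $\mathbb T^3\times\mathbb R^3$ put $\varphi(v)=(1,v,|v|^2)$ and
$$m[f]=\int\varphi f\,dv=\big(n,\ j,\ n|U|^2+3n\Theta\big),\qquad j=nU .$$
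The Maxwellian and the gain term are
$$M(m,v)=\frac{n}{(2\pi\Theta)^{3/2}}e^{-|v-U|^2/2\Theta},\qquad G(m,v)=nM(m,v),$$
with $M=G=0$ if $n=0$. We study
$$
\begin{aligned}
&\partial_tf+v\cdot\nabla_xf+\operatorname{div}_v((u-v)f)=Q(f):=G(m[f],v)-nf,\\
&\partial_t\rho+u\cdot\nabla\rho=0,\qquad \operatorname{div}u=0,\\
&\rho(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla\pi=j-nu .
\end{aligned}\tag{1.1}
$$
Write $\langle v\rangle=1+|v|$, let $\|f\|_q=\sup\langle v\rangle^q|f|$ be the norm of $L^\infty_q$, and put $\|f\|_{W^{1,\infty}_q}=\|f\|_q+\|\nabla_{x,v}f\|_q$.

### Previous results

Choi, Lee and Yun [1] proved the following. Let $q>5$ and $T<\infty$. Suppose that $\rho_0\in H^3$ is bounded below, that $f_0>\varepsilon_1\langle v\rangle^{-q-3-a}$ for some $\varepsilon_1,a>0$, and that $\|f_0\|_{W^{1,\infty}_q}+\|u_0\|_{H^2}$ is below a threshold depending on $T$. Then (1.1) has a unique strong solution on $[0,T]$. To my knowledge this is still the best result on strong solutions of (1.1).

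Choi and Yun [2] constructed global weak solutions of a Navier–Stokes–BGK system. Choi and Jung [3] proved local well-posedness for the compressible version, again with a lower bound on $f_0$. They also observed that exponential decay would follow if a global solution with suitable uniform bounds existed.

For the BGK equation alone, with density-dependent collision frequency, global solutions are known:

- near a Maxwellian [4], and at small relative entropy [5];
- near vacuum in $\mathbb R^3$, where dispersion makes $n$ decay (Park and Yun [6]);
- in the renormalized sense (see Choi and Song [7] for a slab).

These mechanisms do not give strong solutions of (1.1). Friction leaves no Maxwellian equilibrium, and $n$ cannot decay on the torus. Without collisions, global strong solutions with monokinetic asymptotics are known [8, 9, 10].

### Results

Let $\mathcal U_T$ be the space of divergence-free fields on $[0,T]\times\mathbb T^3$ with
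$$u\in L^\infty H^2\cap L^2W^{2,6},\qquad \partial_tu\in L^\infty L^2\cap L^2H^1 .$$
A *strong solution* on $[0,T]$ is a distributional solution with $0\le f\in L^\infty(0,T;L^\infty_q)$, $\rho\in L^\infty$ and $u\in\mathcal U_T$. Define
$$u_\infty=\frac{\int\rho_0u_0+\iint vf_0}{\int\rho_0+\iint f_0},\qquad
\mathcal E(t)=\frac12\int\rho|u-u_\infty|^2+\frac12\iint|v-u_\infty|^2f .$$

**Theorem 1.** *Let $q>5$ and $R\ge1$. There are $\varepsilon,c,C>0$, depending only on $q$ and $R$, with the following property. Let $\lambda\in(0,1]$, $V_0\in C^1(\mathbb T^3)$, $\operatorname{div}u_0=0$, and*
$$f_0(x,v)=\lambda^{-3}g_0\Big(x,\frac{v-V_0(x)}\lambda\Big)\ge0 .$$
*Assume*
$$R^{-1}\le\rho_0\le R,\qquad \|u_0\|_{H^2}\le R,\qquad \|g_0\|_{W^{1,\infty}_q}\le R,\tag{1.2}$$
$$\|u_0\|_{L^2}+\|V_0\|_{C^1}+\Big|\iint vf_0\Big|+\sup_{|x-x'|\le\lambda,\ w}|g_0(x,w)-g_0(x',w)|\le\varepsilon.\tag{1.3}$$
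*Then (1.1) has a unique global strong solution, with the following properties.*

*(i) For all $t\ge0$,*
$$\|n(t)\|_{L^\infty}\le C,\qquad \mathcal E(t)\le\mathcal E(0)e^{-ct},\qquad \|u(t)-u_\infty\|_{L^\infty}\le Ce^{-ct}.$$

*(ii) The problem $\partial_tV+V\cdot\nabla V=u-V$, $V(0)=V_0$, has a global $C^1$ solution. Its flow $\xi(t,x_0)$ is bi-Lipschitz uniformly in $t$. The profile*
$$g(t,x,w)=\lambda^3e^{-3t}f\big(t,x,V(t,x)+\lambda e^{-t}w\big)$$
*satisfies $\|g(t)\|_q\le C$. There are moments $m_\infty(x_0)$, with density $n_\infty(x_0)$, such that*
$$|m[g](t,\xi(t,x_0))-m_\infty(x_0)|\le Ce^{-ct},$$
$$\int|g(t,\xi(t,x_0),w)-M(m_\infty(x_0),w)|\,dw\le2n_\infty e^{-n_\infty t/2}+Ce^{-ct}.\tag{1.4}$$
*Moreover $m_\infty-m[g_0]\to0$ uniformly as the left side of (1.3) tends to $0$.*

The right side of (1.4) is $O(1/t)$ uniformly in $x_0$, and decays exponentially where $n_\infty>0$. At such points the temperature of $f$ is $\lambda^2e^{-2t}(\Theta_\infty+o(1))$ with $\Theta_\infty>0$.

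**Corollary 2.** *Assume (1.2). The conclusions of Theorem 1 hold in each of the following cases, with $\varepsilon'=\varepsilon'(q,R)>0$.*

*(a) Small energy: $\lambda=1$, $V_0=0$ and $\|u_0\|_{L^2}^2+\iint|v|^2f_0\le\varepsilon'$.*

*(b) Nearly homogeneous data of any size: $\lambda=1$, $V_0=0$ and $\|u_0\|_{L^2}+\|f_0-f_*\|_{L^\infty}\le\varepsilon'$, where $f_*=f_*(v)$, $\|f_*\|_q\le R$ and $\int vf_*\,dv=0$.*

*(c) Cold data of any density: $\lambda+\|u_0\|_{L^2}+\|V_0\|_{C^1}\le\varepsilon'$.*

*If in addition $\rho_0\in H^3$ and $f_0$ has the lower bound assumed in [1], then for every $T$*
$$f\in L^\infty(0,T;W^{1,\infty}_q),\qquad\rho\in C([0,T];H^3),\qquad u\in C([0,T];H^2)\cap L^2(0,T;H^3).$$

Thus the theorem of [1] holds with $T=\infty$, with a threshold depending only on $q$ and the upper and lower bounds of $\rho_0$. Time continuity of $f$ in $W^{1,\infty}_q$ is understood in the weak-$*$ sense, since norm continuity fails already for free transport. We do not treat large fluid velocities or fluid vacuum.

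### Method

In the equation for $g$, transport has speed $e^{-t}w$, while collisions act forever at rate $n$. The standard estimate $\frac d{dt}\|g\|_q\le C\|g\|_q^2$ therefore gives only a finite lifespan.

We show instead that the moments of $g$ become exponentially flat on the spatial scale $e^{-t}$. This is a Campanato-type comparison with spatially homogeneous solutions. Its main ingredients are a superlinear Taylor remainder bound for $G$ that holds up to vacuum (Lemma 2.3) and a subexponential bound for the linearized problem (Lemma 3.3).

The modulated energy comes from Choi and Kwon [11]. The bootstrap on $\nabla u$ and the change of variables from velocity to position follow Han-Kwan, Moussa and Moyano [8]. Park and Yun [6] observed that the factor $n$ makes $G$ Lipschitz in weighted $L^1$ up to vacuum.

## 2. The gain term

Fix $p=(q+5)/2$ and $b=\min\{1/2,(p-5)/2\}$. The letter $\theta$ denotes a small positive exponent depending only on $q$, which we may decrease. Let
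$$\mathcal A_K=\{m[h]:0\le h(w)\le K\langle w\rangle^{-q}\}.$$
This set is convex and compact. For $m\in\mathcal A_K$ with $n>0$ put
$$S=(1+|U|^2+\Theta)^{1/2},\qquad N_r(m)=n\Theta^{-3/2}S^r,\qquad\zeta=(w-U)/\sqrt\Theta .$$
We write $D$ for the derivative in $m$, and set $N_r(0)=0$ and $DG(0,\cdot)=0$. We will often use
$$\langle w\rangle\le CS\langle\zeta\rangle,\qquad S\le C(\langle w\rangle+\sqrt\Theta\langle\zeta\rangle).\tag{2.1}$$

The first lemma is a form of the Perthame–Pulvirenti estimate [12].

**Lemma 2.1.** *For $r>5$ and $h\ge0$ we have $\|M(m,\cdot)\|_r\le C_rN_r(m)$ and $N_r(m[h])\le C_r\|h\|_r$, with $C_r\geq1$.*

*Proof.* The first bound follows from (2.1). For the second, Chebyshev's inequality shows that the ball $|w-U|^2\le6\Theta$ carries at least half the mass. If $\Theta\le1$ or $|U|\ge5\sqrt\Theta$, then $\langle w\rangle\ge cS$ on this ball, so $n\le C\|h\|_r\Theta^{3/2}S^{-r}$. Otherwise $S^2\le27\Theta$, and splitting at $|w|=\sqrt\Theta$ gives
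$$3n\Theta\le\int|w|^2h\le n\Theta+C\|h\|_r\Theta^{(5-r)/2}.\qquad\square$$

The components of $\psi=(1,\zeta,(|\zeta|^2-3)/\sqrt6)$ are orthonormal in $L^2(M\,dw/n)$. We have $\psi=\Pi\varphi$ for a matrix $\Pi=\Pi(m)$ with $|\Pi|\le CS^2/\Theta$. The function $DM\,\mu$ is $M$ times a linear combination of the components of $\psi$, and its moments are $\mu$. Hence
$$DM\,\mu=\frac Mn\,\psi\cdot\Pi\mu .\tag{2.2}$$
Since $G$ is homogeneous of degree two in $m$, the change of variables $w\mapsto\zeta$ reduces its derivatives to those at $(n,U,\Theta)=(1,0,1)$. This gives
$$|D^kG(m,w)|\le Cn^{2-k}\Theta^{-3/2}(S^2/\Theta)^ke^{-|\zeta|^2/4},\qquad k=0,1,2.\tag{2.3}$$
In the rest of this section, constants depend on $q$ and $K$.

**Lemma 2.2.** *For $m,m'\in\mathcal A_K$:*

*(a) $G(m,w)\le Cn^{1/2}\langle w\rangle^{-q-1}$ and $|\nabla_wG(m,w)|\le C\langle w\rangle^{-q}$.*

*(b) $|G(m,w)-G(m',w')|\le C(|m-m'|+|w-w'|)^\theta(\langle w\rangle^{-p}+\langle w'\rangle^{-p})$.*

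*(c) $\int\langle w\rangle^{2+b}|DG|\,dw\le Cn^\theta$, and $\|\langle w\rangle^{q-3/r}DG\|_{L^r_w}\le C$ for $1\le r\le3/2$.*

*(d) There is $c_K>0$ such that $|m-m'|\le c_Kn^2$ implies $N_q(m)\le2N_q(m')$.*

*Proof.* We have $N_q\le C$ and
$$n=N_qS^{3-q}(\sqrt\Theta/S)^3.\tag{2.4}$$
Thus $n\le CS^{-2}$ and $S^2/\Theta\le Cn^{-2/3}$.

(a) Combine (2.1) with $G\le CnS^{-q}e^{-|\zeta|^2/4}$ and $|\nabla_wG|\le Cn^2\Theta^{-2}e^{-|\zeta|^2/4}\le CS^{2-2q}e^{-|\zeta|^2/4}$.

(b) We have $G\le Cn$ and $|DG|\le Cn^{-2/3}$. Use the first bound if $\min(n,n')\le|m-m'|^{3/5}$, and the second otherwise. This gives $|G(m,w)-G(m',w)|\le C|m-m'|^{3/5}$. Now use (a) and interpolate.

(c) By (2.3), $\|\langle w\rangle^kDG\|_{L^r}\le CN_qS^{k+3/r-q}(\sqrt\Theta/S)^{3/r-2}$. This gives the second bound. The first follows by comparison with (2.4), since $5+b<q$.

(d) The variations $dn/n$, $dU/\sqrt\Theta$ and $d\Theta/\Theta$ are bounded by $C|\Pi\,dm|/n$. Hence $|D\log N_q|\le Cn^{-5/3}$. Integrate along the segment from $m$ to $m'$, on which the density is at least $n/2$. $\square$

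**Lemma 2.3.** *Let $\beta>0$ be small, depending on $q$. For each $\bar m\in\mathcal A_K$ there is $H\ge0$, with $\int\langle w\rangle^{2+b}H\,dw\le C$ uniformly in $\bar m$, such that the following holds. If $m\in\mathcal A_K$, $B\ge1$, $N_p(m)\le Bn^\beta$ and $N_p(\bar m)\le B\bar n^\beta$, then*
$$|G(m,w)-G(\bar m,w)-DG(\bar m,w)(m-\bar m)|\le BH(w)|m-\bar m|^{1+\beta}.$$

*Proof.* By (2.1) and (2.3),
$$G\le CnN_p\langle w\rangle^{-p},\qquad|DG|\le\frac{CN_p\langle w\rangle^{2-p}}{|w-U|^2},\qquad|D^2G|\le C\langle w\rangle^4\big(|w-U|^{-7}+|w-U|^{-3}\big).\tag{2.5}$$
If $\bar m=0$, take $H=C\langle w\rangle^{-p}$. Otherwise put $d=|w-\bar U|$ and
$$H=C\langle w\rangle^{-p}+C\langle w\rangle^{2-p+(p+2)\beta}d^{-2}(1+d^{-5\beta}).$$
The required integral is bounded uniformly in $\bar U$ when $5\beta<1$ and $(p+2)\beta<p-5-b$. To see this, split into the regions $d\le1$, $1<d\le\langle w\rangle$ and $d>\langle w\rangle$.

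Let $\mu=m-\bar m$ and $m_s=\bar m+s\mu\in\mathcal A_K$ for $0\le s\le1$.

Suppose first that $n_s>0$ and $|U_s-\bar U|\le d/2$ for all $s$. By (2.5), the remainder is bounded both by $C|\mu|\langle w\rangle^{2-p}d^{-2}$ and by $C|\mu|^2\langle w\rangle^4(d^{-7}+d^{-3})$. Take the geometric mean with weights $1-\beta$ and $\beta$.

Otherwise, for some $s$ either $n_s=0$ or $|U_s-\bar U|>d/2$. Since
$$n_s(U_s-\bar U)=s\big(j-\bar j-\bar U(n-\bar n)\big),$$
in both cases $n_s\le C|\mu|\langle\bar U\rangle/d$. Hence $n+\bar n\le C|\mu|(1+\langle w\rangle/d)$. Now estimate the three terms separately by (2.5):
$$G(m,w)+G(\bar m,w)\le CB|\mu|^{1+\beta}(1+\langle w\rangle/d)^2\langle w\rangle^{-p},$$
$$|DG(\bar m,w)\mu|\le CB|\mu|^{1+\beta}(1+\langle w\rangle/d)^\beta\langle w\rangle^{2-p}d^{-2}.$$
Both are bounded as claimed. $\square$

## 3. The kinetic equation with a prescribed field

In this section $\lambda=1$. All functions are periodic in $x\in\mathbb R^3$, and no constant depends on the period. The field $u$ is continuous and lies in $L^2(0,T;C^1)$. The function $0\le f\in L^\infty(0,T;L^\infty_q)$ solves the first equation of (1.1). We define $V$ and $g$ as in Theorem 1 and write $m=m[g]$.

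**Theorem 3.1.** *There is $K=K(q,R)$ such that for each $\kappa\in(0,1/2]$ there is $\delta_0=\delta_0(q,R,\kappa)>0$ with the following property. Suppose that $\delta\le\delta_0$, $\|g_0\|_{W^{1,\infty}_q}\le R$, and*
$$\sup_{|x-x'|\le1,\ w}|g_0(x,w)-g_0(x',w)|\le\delta,\qquad\|\nabla V_0\|_{L^\infty}^2+\int_0^Te^{4\kappa t}\|\nabla u\|_{L^\infty}^2dt\le\delta^2.\tag{3.1}$$
*Then $V$ exists on $[0,T]$, and $\|g(t)\|_q\le K$ there.*

Below, constants may depend on $q,R,K,\kappa$, but not on $T$ or $\delta$. When we work on $[0,t]$, the letter $P$ denotes a quantity of the form $C(1+t)^C$.

### 3.1. Characteristics

Characteristics solve $X''+X'=u(t,X)$. A *path* $\xi$ is a characteristic with $\xi'(0)=V_0(\xi(0))$. By (3.1), $\int e^{\kappa t}\|\nabla u\|_{L^\infty}dt\le C\delta$. So the difference $z$ of two paths satisfies
$$|z'(t)|\le\delta e^{-t}|z(0)|+\int_0^te^{s-t}\|\nabla u\|_{L^\infty}|z|\,ds\le C\delta e^{-\kappa t}\sup_{s\le t}|z(s)|.$$
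Hence $|z(t)-z(0)|\le C\delta|z(0)|$. For small $\delta$, the map $\xi(0)\mapsto\xi(t)$ is therefore a $C^1$ diffeomorphism, and distances between paths change by at most a factor $2$. The formula $V(t,\xi(t))=\xi'(t)$ defines the $C^1$ solution $V$, and
$$\|\nabla V(t)\|_{L^\infty}\le C\delta e^{-\kappa t}.$$

For a general characteristic put $W=e^t(X'-V(t,X))$. Then
$$X'=V+e^{-t}W,\qquad W'=-(W\cdot\nabla)V,\qquad\frac d{dt}g(t,X,W)=G(m,W)-ng.\tag{3.2}$$
Let $a(s,t)=e^{-s}-e^{-t}$. If $(X,W)(t)=(\xi(t)+z,w)$, Gronwall's lemma gives, for $s\le t$,
$$|w|/2\le|W(s)|\le2|w|,\qquad|X(s)-\xi(s)|\le C(|z|+e^{-s}|w|),\tag{3.3}$$
$$e^s|X(s)-\xi(s)-z+a(s,t)w|+|W(s)-w|\le C\delta e^{-\kappa s}(e^s|z|+|w|).\tag{3.4}$$

In this section $\Delta$ denotes the difference of a quantity along two characteristics. Put $d_s=e^s|\Delta X(s)|+|\Delta W(s)|$. We claim that for $s\le t$,
$$d_s\le Cd_t,\qquad\text{and}\qquad|\Delta X(s)|\ge\tfrac12a(s,t)|\Delta W(t)|\quad\text{if }\Delta X(t)=0.\tag{3.5}$$
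Indeed, $E(s)=e^s\Delta X'(s)$ satisfies
$$|E'(s)|\le\|\nabla u(s)\|_{L^\infty}e^s|\Delta X(s)|,\qquad e^s|\Delta X(s)|\le e^t|\Delta X(t)|+\sup_{[s,t]}|E|.$$
Therefore $|E(s)-E(t)|\le C\delta(e^t|\Delta X(t)|+|E(t)|)$. The first claim follows because $d_s$ is comparable to $e^s|\Delta X|+|E|$. For the second, use $E(t)=\Delta W(t)$ and $\Delta X(s)=-\int_s^te^{-\tau}E\,d\tau$.

**Until the last paragraph of §3.5 we assume that $\|g(t)\|_q\le K$ on $[0,T]$.**

We fix a pointwise version of $g$ as follows. Solve (3.2) using a Borel representative of $m$ with values in $\mathcal A_K$. Replace $m$ by the moments of the result, and solve again. By (3.5), changing $m$ on a null set changes each $g(t,x,\cdot)$ only on a null set. So (3.2), $m=m[g]$ and $g\le C\langle w\rangle^{-q}$ now hold everywhere.

For two characteristics with $W$-values $w,\tilde w$ at time $t$, Lemma 2.2(b) and $n\ge0$ give
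$$|\Delta g(t)|\le|\Delta g(s)|+C(\langle w\rangle^{-p}+\langle\tilde w\rangle^{-p})\int_s^t(|\Delta m|+|\Delta W|)^\theta d\tau.\tag{3.6}$$

### 3.2. Hölder regularity on the scale $e^{-t}$

We use the averaging lemma of DiPerna and Lions [13]. If $h,h_0,h_1\in L^2(\mathbb R\times\mathbb R^3\times\mathbb R^3)$ and $(\partial_t+v\cdot\nabla_x)h=h_0+\operatorname{div}_vh_1$, then for $\chi\in C_c^\infty(\mathbb R^3)$,
$$\Big\|\int h\chi\,dv\Big\|_{H^{1/4}_{t,x}}\le C_\chi(\|h\|_{L^2}+\|h_0\|_{L^2}+\|h_1\|_{L^2}).$$

**Lemma 3.2.** *There is $\beta=\beta(q)>0$ such that, for $t\le T$ and $d=e^t|x-x'|+|w-w'|$,*
$$|m(t,x)-m(t,x')|\le Pd^\beta,\qquad|g(t,x,w)-g(t,x',w')|\le Pd^\beta(\langle w\rangle^{-p}+\langle w'\rangle^{-p}).$$
*The second bound also holds for $G(m(t,x),w)$. Moreover $N_p(m(t,x))\le Pn(t,x)^\beta$.*

*Proof. Step 1: regularity in the mean.* Let $I_k=[k,k+1)\cap[0,T]$ and $0<\ell<1$. For $s\in I_k$, let $m_\ell(s,\cdot)$ be the mollification of $m(s,\cdot)$ at scale $\ell e^{-k}$. We claim that for every path $\xi$ and $\Lambda\ge1$,
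$$\int_{I_k}\int_{|y|\le\Lambda}|m-m_\ell|(s,\xi(s)+e^{-k}y)\,dy\,ds\le C\Lambda^8\ell^\theta.\tag{3.7}$$
Let $A\ge\Lambda$, and use the variables $\tilde x=e^k(x-\xi(s))/A$ and $\tilde v=e^k(v-\xi'(s))/A$. Then $\tilde f=e^{-3k}f$ solves
$$\partial_s\tilde f+\tilde v\cdot\nabla_{\tilde x}\tilde f+\operatorname{div}_{\tilde v}((B-\tilde v)\tilde f)=e^{-3k}Q(f),\qquad|B|\le\|\nabla u(s)\|_{L^\infty}|\tilde x|.$$
Both $\tilde f$ and the right side are bounded by $C$. Extend $\tilde f$ outside $I_k$ by free transport, cut off in all variables, and apply the averaging lemma. It shows that velocity averages of $\tilde f$ against fixed test functions are bounded in $L^2(I_k;H^{1/4}(\{|\tilde x|<3\}))$, uniformly in $k$ and $A$.

Now
$$m=A^3\int\varphi\big(Ae^{s-k}(\tilde v-\tilde V)\big)\tilde f\,d\tilde v,\qquad\tilde V=e^k\big(V(s,x)-V(s,\xi(s))\big)/A,$$
and $\tilde V$ is $1$-Lipschitz in $\tilde x$ and vanishes at $0$. Insert a smooth cutoff equal to $1$ on $|\tilde v|\le5$. On $|\tilde x|<3$, this writes $m$ as a function of norm at most $CA^5$ in $L^2H^{1/4}$, plus a pointwise error $CA^{5-q}$. So the left side of (3.7) is at most $CA^8\ell^{1/4}+C\Lambda^3A^{5-q}$. Choose $A=\Lambda\ell^{-1/64}$.

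*Step 2: pointwise regularity.* Let $d=e^t|x-x'|<1$, and let $\xi$ be the path through $(t,x)$. Compare the characteristics $X,\tilde X$ ending at $(t,x,w)$ and $(t,x',w)$. By (3.5), $|\Delta W|\le Cd$ and
$$|\Delta m(s)|\le Cd/\ell+|m-m_\ell|(s,X(s))+|m-m_\ell|(s,\tilde X(s)).$$
Let $0<r<1$. For $s>t-r$ use only that $m$ is bounded. For $s\le t-r$ change variables from $w$ to $X(s)$ or $\tilde X(s)$. By (3.5), these maps have Lipschitz inverses with constant $2/a(s,t)\le Ce^s/r$. Then (3.3) and (3.7) give
$$\int_{|w|\le\Lambda}\int_0^t|\Delta m|\,ds\,dw\le C(1+t)\Lambda^8\big(r+d/\ell+r^{-3}\ell^\theta\big).$$
Take $\ell=d^{1/2}$ and $r=\ell^{\theta/4}$. Since $|\Delta g(0)|\le Cd$, (3.6) and Hölder's inequality yield
$$|m(t,x)-m(t,x')|\le C\Lambda^{5-q}+C(1+t)\Lambda^{10}d^{\theta^2/8}.$$
Taking $\Lambda$ to be a small negative power of $d$ proves the bound on $m$. The bounds on $g$ and $G$ then follow from (3.5), (3.6), Lemma 2.2(b) and interpolation with $g\le C\langle w\rangle^{-q}$. For $d\ge1$ all these bounds are trivial.

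Finally, a nonnegative function on $\mathbb R^3$ with integral $n$ and $C^\beta$ seminorm at most $P$ is bounded by $Pn^{\beta/(3+\beta)}$. Interpolate with $\|g\|_q\le C$, apply Lemma 2.1, and decrease $\beta$. $\square$

By this lemma and (3.2), $g$ and $m$ are continuous. From now on $\beta\le\min\{\theta,b/2\}$ is fixed so that Lemmas 2.3 and 3.2 both apply.

### 3.3. The linearized problem

Let $0\le\bar g_0(w)\le K\langle w\rangle^{-q}$, $\bar m=m[\bar g_0]$ and $\bar M=M(\bar m,\cdot)$. The spatially homogeneous solution with this datum is
$$\bar g(\tau)=e^{-\bar n\tau}\bar g_0+(1-e^{-\bar n\tau})\bar M .$$
For $\mu\in\mathbb R^5$ with density component $\mu_0$, put $J(\tau,w)\mu=DG(\bar m,w)\mu-\bar g(\tau,w)\mu_0$. Then
$$\int\varphi\,J\mu\,dw=\bar n\mu,\qquad\int\langle w\rangle^{2+b}|J|\,dw\le C\bar n^\theta.\tag{3.8}$$
The identity holds because $G(m,\cdot)$ has moments $nm$. The bound follows from Lemma 2.2(c) and Hölder's inequality.

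For functions $\mu(\tau,y)$ define
$$\mathcal T\mu(\tau,y)=\int_0^\tau e^{-\bar n(\tau-s)}\int\varphi(w)\,J(s,w)\mu\big(s,y-a(s,\tau)w\big)\,dw\,ds,$$
and put $|\mu|_\alpha=\sup_y\langle y\rangle^{-\alpha}|\mu(y)|$.

**Lemma 3.3.** *Let $\eta>0$ and $\alpha\in\{0,b\}$. The solution of the Volterra equation $\mu=F+\mathcal T\mu$ satisfies*
$$|\mu(\tau)|_\alpha\le C_\eta e^{\eta\tau}\sup_{s\le\tau}|F(s)|_\alpha,$$
*with $C_\eta$ independent of $\bar g_0$.*

*Proof.* Since $a\le1$, (3.8) gives $|\mathcal T\mu(\tau)|_\alpha\le C\bar n^\theta\int_0^\tau|\mu|_\alpha ds$. This proves unique solvability. It also proves the estimate when $\bar n\le\nu$, where $C\nu^\theta=\eta$.

Let $\bar n\ge\nu$. Then $\bar m$ ranges over a compact set of nondegenerate states, and constants below may depend on $\nu$. Split $\mathcal T=\mathcal T_1+\mathcal T_2$ according to
$$J\mu=\bar n\,DM(\bar m,w)\mu-e^{-\bar n\tau}(\bar g_0-\bar M)\mu_0 .$$
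By (2.2),
$$\Pi\mathcal T_1\Pi^{-1}\mu(\tau)=\bar n\int_0^\tau e^{-\bar n(\tau-s)}\mathcal K_{a(s,\tau)}*\mu(s)\,ds,$$
where $\mathcal K=\psi\psi^{\top}\bar M/\bar n$ and $\mathcal K_a=a^{-3}\mathcal K(\cdot/a)$. The matrices $\mathcal K$ form a bounded set of Schwartz functions. Orthonormality of $\psi$ and Cauchy–Schwarz give $\|\widehat{\mathcal K}(\omega)\|\le1$ in operator norm.

We claim that
$$\int\langle y\rangle^b|\mathcal K_{a_1}*\dots*\mathcal K_{a_i}|\,dy\le Ci^3\qquad\text{if }a_1+\dots+a_i\le1.\tag{3.9}$$
By scaling, assume that the sum equals $1$. Differentiate $\prod_l\widehat{\mathcal K}(a_l\omega)$ at most four times. The Leibniz coefficients are products of the $a_l$ and sum to $1$. In each term:

- the factor with the largest $a_l$, which is at least $1/i$, is bounded by $C\langle\omega/i\rangle^{-4}$;
- at most four other factors are differentiated, and each is bounded by $C$;
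- the remaining factors have norm at most $1$.

Fourier inversion bounds the convolution by $Ci^3\langle y\rangle^{-4}$, which proves (3.9).

In $\mathcal T_1^i$ the scales $a_l$ add up to $a(s,\tau)\le1$. So the time kernel of $\sum_{i\ge1}\mathcal T_1^i$ has norm at most
$$Ce^{-\bar n(\tau-s)}\sum_{i\ge1}i^3\frac{\bar n^i(\tau-s)^{i-1}}{(i-1)!}\le C(1+\tau)^3 .$$
Also $|\mathcal T_2\mu(\tau)|_\alpha\le C\int_0^\tau e^{-\nu s}|\mu(s)|_\alpha ds$. Hence
$$|\mu(\tau)|_\alpha\le C(1+\tau)^4\Big(\sup_{s\le\tau}|F(s)|_\alpha+\int_0^\tau e^{-\nu s}|\mu(s)|_\alpha ds\Big).$$
Since $(1+s)^4e^{-\nu s}$ is integrable, Gronwall's lemma gives $|\mu(\tau)|_\alpha\le C(1+\tau)^4\sup_{s\le\tau}|F(s)|_\alpha$. $\square$

### 3.4. Decay of oscillations

Set
$$\sigma=\min\{\beta,\kappa\}/8,\qquad\gamma=\beta\sigma/2,\qquad\eta=\beta\gamma/8,\qquad L=1+|y|+|w|.$$

**Proposition 3.4.** *If $\delta$ is small, then for every path $\xi$ and all $s\le t\le T$,*
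$$|m(t,\xi(t)+z)-m(s,\xi(s))|\le C(e^{-s}+|z|)^\gamma,\tag{3.10}$$
$$|g(s,\xi(s)+e^{-s}y,w)-g(s,\xi(s),w)|\le Pe^{-\beta\gamma s/2}L^\beta\langle w\rangle^{-p},\tag{3.11}$$
$$|m(s,\xi(s)+z)-m(0,\xi(0))|\le C(t)\,\delta^\beta\langle z\rangle^b.\tag{3.12}$$

*Proof.* Let $\Phi(t)$ be the supremum of
$$e^{\gamma s}|m(s',x)-m(s,\xi(s))|$$
over all paths $\xi$, all $0\le s\le s'\le\min\{s+1,t\}$, and all $x$ with $|x-\xi(s')|\le e^{-s}$. By periodicity and continuity of $m$, the nondecreasing function $\Phi$ is continuous. We shall prove that $\Phi(T)\le1$.

*Step 1: $\Phi(t)\le1$ implies (3.10) and (3.11) on $[0,t]$.*

For $z=0$, (3.10) follows by summing a geometric series. If $e^{-s}+2|z|>1$, it is trivial. Otherwise define $s_*\in[0,s]$ by $e^{-s_*}=e^{-s}+2|z|$. Follow the path through $(t,\xi(t)+z)$ back to time $s_*$. There it is within $e^{-s_*}$ of $\xi$, so the definition of $\Phi$ and the case $z=0$ give (3.10).

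For (3.11), follow the two characteristics back from time $s$ to time $s/2$. By (3.4), $d_{s/2}\le Ce^{-\kappa s/2}L$. By (3.3), (3.4) and (3.10), $|\Delta m|+|\Delta W|\le Ce^{-\gamma s/2}L$ on $[s/2,s]$. Apply Lemma 3.2 at time $s/2$, and then (3.6) with exponent $\beta$.

*Step 2: linearization on a window $[t_0,t]$.*

This step does not use the bound on $\Phi$. Fix a path $\xi$, and use coordinates $(\tau,y)$ for the point with time $t_0+\tau$ and position $\xi(t_0+\tau)+e^{-t_0}y$. Apply §3.3 with $\bar g_0=g(t_0,\xi(t_0),\cdot)$, and put
$$h=g-\bar g,\qquad\mu=m-\bar m,\qquad\vartheta=\delta e^{-\kappa t_0+t-t_0}.$$
Along characteristics, $g'+\bar ng=G(m,W)-\mu_0g$. By (3.4), the characteristic ending at $(\tau,y,w)$ is, at time $\tau'\le\tau$, within $C\vartheta L$ of $(y-a(\tau',\tau)w,w)$ in the distance $d$ of Lemma 3.2. That lemma lets us replace the characteristic by this straight line in Duhamel's formula. Subtracting the formula for $\bar g$, we get
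$$
\begin{aligned}
h(\tau,y,w)={}&e^{-\bar n\tau}h(0,y-a(0,\tau)w,w)\\
&+\int_0^\tau e^{-\bar n(\tau-\tau')}\Sigma(\tau',y-a(\tau',\tau)w,w)\,d\tau'+O\big(P\vartheta^\beta L^\beta\langle w\rangle^{-p}\big),
\end{aligned}\tag{3.13}
$$
where $\Sigma=G(\bar m+\mu,w)-G(\bar m,w)-\mu_0g$. By Lemmas 2.3 and 3.2,
$$\Sigma=J\mu+\mathcal R,\qquad|\mathcal R|\le PH(w)|\mu|^{1+\beta}+|\mu||h|.\tag{3.14}$$
Taking moments in (3.13) gives
$$\mu=\mu^{\rm in}+\mathcal T\mu+\mu^{\rm err},\qquad\mu^{\rm in}(\tau,y)=e^{-\bar n\tau}\int\varphi(w)h(0,y-a(0,\tau)w,w)\,dw,$$
with
$$|\mu^{\rm err}(\tau)|_b\le P\vartheta^\beta+C\int_0^\tau\!\!\int\langle w\rangle^{2+b}|\mathcal R(\tau',\cdot,w)|_b\,dw\,d\tau'.\tag{3.15}$$

*Step 3: bounded times.*

Take $t_0=0$. By (3.1), $|h(0,y,w)|\le C\min\{\delta\langle y\rangle,\langle w\rangle^{-q}\}$. As we may assume $\beta\le1-p/q$, this gives $|\mu^{\rm in}|_b\le C\delta^\beta$. Since $\mu$ is bounded, (3.14) gives $|\mathcal R|\le P(H+\langle w\rangle^{-p})|\mu|$. Gronwall's lemma now proves (3.12), with no assumption on $\Phi$.

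*Step 4: large times.*

Assume $\Phi(t)\le1$ and $s\le t\le s+1$. Take
$$t_0=(1-\sigma)s,\qquad\tau_1=\sigma s,\qquad\tau_2=t-t_0\in[\tau_1,\tau_1+1].$$
Then $\vartheta\le Ce^{-\kappa s/2}$, and (3.10) gives $|\mu|\le Ce^{-\gamma t_0}\langle y\rangle^\gamma$. By Lemma 2.2(b), $|\Sigma|\le C|\mu|^\beta\langle w\rangle^{-p}$. Inserting this and (3.11) into (3.13) yields
$$|h|\le Pe^{-\beta\gamma t_0/2}L^\beta\langle w\rangle^{-p}.$$
So by (3.14),
$$|\mathcal R|\le Pe^{-\gamma(1+\beta/2)t_0}\langle y\rangle^b\big(H+\langle w\rangle^{\beta-p}\big).$$
We have $b+\beta<p-5$, $(1+\beta/2)(1-\sigma)\ge1+\beta/4$ and $\beta\kappa/2\ge2\gamma$. Hence (3.15) gives $|\mu^{\rm err}|_b\le Pe^{-\gamma(1+\beta/4)s}$. Let $\mu^{\rm lin}=(I-\mathcal T)^{-1}\mu^{\rm in}$. By Lemma 3.3,
$$|\mu(\tau)-\mu^{\rm lin}(\tau)|_b\le Pe^{-\gamma(1+\beta/8)s},\qquad\tau\le\tau_2.\tag{3.16}$$

It remains to bound the oscillation of $\mu^{\rm lin}$. By Lemma 3.2,
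$$|h(0,y,w)-h(0,y',w)|\le P|y-y'|^\beta\langle w\rangle^{-p}.$$
Since $\mathcal T$ commutes with translations, Lemma 3.3 with $\alpha=0$ gives
$$|\mu^{\rm lin}(\tau,y)-\mu^{\rm lin}(\tau,y')|\le Pe^{\eta s}|y-y'|^\beta.\tag{3.17}$$

For the oscillation in time, let $\tau\in[\tau_1,\tau_2]$. In the equation for $\mu^{\rm lin}(\tau,y)$, replace $a(\tau',\tau)$ by $a(\tau',\tau_1)$ when $\tau'\le\tau_1$, and by $0$ when $\tau'>\tau_1$. Each replacement changes $a$ by at most $e^{-\tau_1}$, and $\beta\tau_1=2\gamma s$. The last two Hölder bounds and (3.8) therefore give
$$\mu^{\rm lin}(\tau,y)=e^{-\bar n(\tau-\tau_1)}\mu^{\rm lin}(\tau_1,y)+\bar n\int_{\tau_1}^\tau e^{-\bar n(\tau-\tau')}\mu^{\rm lin}(\tau',y)\,d\tau'+O\big(Pe^{(\eta-2\gamma)s}\big).$$
Without the error term, this equation is solved by the constant $\mu^{\rm lin}(\tau_1,y)$. Gronwall's lemma on an interval of length at most one gives
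$$|\mu^{\rm lin}(\tau_2,y)-\mu^{\rm lin}(\tau_1,y)|\le Pe^{(\eta-2\gamma)s}.\tag{3.18}$$
The condition $|x-\xi(t)|\le e^{-s}$ means $|y|\le e^{-\sigma s}$. For such $x$, (3.16)–(3.18) show that
$$|m(t,x)-m(s,\xi(s))|=|\mu(\tau_2,y)-\mu(\tau_1,0)|\le C(1+s)^Ce^{-\gamma(1+\beta/8)s}.$$
This is at most $\frac12e^{-\gamma s}$ for $s\ge T_0$, where $T_0$ does not depend on $\delta$ or $T$.

*Step 5: conclusion.*

By (3.12), for small $\delta$ the pairs with $s\le T_0$ contribute at most $1/2$ to $\Phi$. In particular $\Phi(0)\le1/2$. Applying Step 4 to each remaining pair $(s,s')$ shows that $\Phi(t)\le1$ implies $\Phi(t)\le1/2$. By continuity $\Phi(T)\le1/2$, and Step 1 finishes the proof. $\square$

### 3.5. Proof of Theorem 3.1

Let
$$\iota=\sup_{t,\xi,z}\langle z\rangle^{-b}|m(t,\xi(t)+z)-m(0,\xi(0))|.$$
Use (3.12) up to a time $t_1$, and (3.10) along paths after $t_1$. This gives $\iota\le C(t_1)\delta^\beta+Ce^{-\gamma t_1}$ for every $t_1$. Hence $\iota\to0$ as $\delta\to0$, uniformly in $T$.

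Fix $t$ and a path $\xi$ with $r=n(t,\xi(t))>0$. We choose a time $s\le t$ such that
$$|m(t,\xi(t))-m(s,\xi(s))|\le c_Kr^2,\qquad s\,r^{1/2}\le C\iota^{1/8}.\tag{3.19}$$
If $\iota\le c_Kr^2$, take $s=0$. Otherwise $r\le C\iota^{1/2}$. In that case (3.10) shows that $s=\min\{t,\gamma^{-1}\log(C/r^2)\}$ works, with $C$ large.

Consider the characteristic ending at $(s,\xi(s),w)$. By (3.3), (3.10) and the definition of $\iota$,
$$n(\tau,X(\tau))\le r+C\min\{\iota,e^{-\gamma\tau}\}\langle w\rangle^b,\qquad\tau\le s.$$
Drop the loss term in (3.2) and use Lemma 2.2(a):
$$\langle w\rangle^qg(s,\xi(s),w)\le2^qR+C\int_0^s\big(r^{1/2}+\iota^{1/4}e^{-\gamma\tau/4}\big)d\tau\le2^qR+1,$$
provided $\delta$ is small. By (3.19), Lemma 2.2(d) and Lemma 2.1,
$$\|M(m(t,\xi(t)),\cdot)\|_q\le2C_q^2(2^qR+1).$$
This is trivial if $r=0$, so it holds at every point $(t,x)$.

By (3.2), each value of $g$ is a convex combination of values of $g_0$ and $M$ along a characteristic. Therefore
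$$\|g(t)\|_q\le K_0:=2^{q+1}C_q^2(2^qR+1).$$
The number $K_0$ depends on neither $K$ nor $\kappa$. We fix $K=2K_0$, and then $\delta_0$.

It remains to remove the standing assumption. We have shown that on any interval $[0,T']$ the bound $K$ implies the bound $K/2$. By (3.2), for $t'\ge t$,
$$\|g(t')\|_q\le e^{C(t'-t)}\|g(t)\|_q+C_f(t'-t),$$
where $C_f<\infty$ depends on the solution. So the bound $K$ extends beyond any time at which $K/2$ holds, and it holds on all of $[0,T]$. $\square$

### 3.6. The limiting profile

Suppose that (3.1) holds with $T=\infty$. By (3.10), $m(t,\xi(t))$ converges to some $m_\infty$ at rate $e^{-\gamma t}$. Moreover $|m_\infty-m(0,\xi(0))|\le\iota$.

Consider the characteristic ending at $(t,\xi(t),w)$. On $[t/2,t]$, the estimates (3.3), (3.4), (3.10) and Lemma 2.2(b) give
$$g'=n_\infty\big(M(m_\infty,w)-g\big)+O\big(e^{-\beta\gamma t/2}\langle w\rangle^{\beta-p}\big).$$
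By Lemma 3.2 and (3.11), its $g$-value at time $t/2$ is
$$g(t/2,\xi(t/2),w)+O\big(Pe^{-\beta\gamma t/4}\langle w\rangle^{\beta-p}\big).$$
Solve this linear equation and integrate in $w$. Since $n(t/2,\xi(t/2))\le n_\infty+Ce^{-\gamma t/2}$, we obtain (1.4).

## 4. Local well-posedness with particle vacuum

Fix $p'\in(p,q)$, and define norms on $\mathbb T^3\times\mathbb R^3$ by
$$\|h\|_Y=\|\langle v\rangle^{p-5/2}h\|_{L^{6/5}},\qquad\|h\|_Z=\|\langle v\rangle^{p'-2}h\|_{L^{3/2}}.$$
Then $L^\infty_q\subset Y\cap Z$, and Hölder's inequality gives
$$\|m[h]\|_{L^{6/5}}\le C\|h\|_Y,\qquad\|m[h]\|_{L^{3/2}}\le C\|h\|_Z,\qquad\|\chi(x)h\|_Y\le C\|\chi\|_{L^6}\|h\|_Z.\tag{4.1}$$
By Lemma 2.2(c), on bounded sets of nonnegative functions in $L^\infty_q$, the gain and loss terms are Lipschitz for both norms. Applying this to translates in $x$, and using Lemma 2.2(a) in $v$, we get on such sets
$$\|\nabla_{x,v}G(m[f],v)\|_Z\le C(1+\|\nabla_xf\|_Z).\tag{4.2}$$
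In this section $\delta f=f_1-f_2$, and similarly for other quantities.

**Lemma 4.1.** *Let $u\in\mathcal U_T$, $0\le f_0\in L^\infty_q$ and $\nabla_{x,v}f_0\in Z$. The kinetic equation has a unique nonnegative local solution bounded in $L^\infty_q$. It satisfies $\|f\|_q\le2\|f_0\|_q+1$ for a time depending only on $\|f_0\|_q$ and $\|u\|_{\mathcal U_T}$. The norm $\|\nabla_{x,v}f\|_Z$ stays bounded as long as $\|f\|_q$ does. Two such solutions, with fields $u_1,u_2$, satisfy*
$$\|\delta f(t)\|_Y\le C\|\delta f(0)\|_Y+C\int_0^t\|\delta u\|_{H^1}ds,\tag{4.3}$$
*where $C$ depends only on $T$ and the bounds just mentioned.*

*Proof.* Iterate
$$\partial_tf^{i+1}+v\cdot\nabla_xf^{i+1}+\operatorname{div}_v((u-v)f^{i+1})+n^if^{i+1}=G(m[f^i],v).$$
The iterates are nonnegative. Polynomial weights change at a bounded logarithmic rate along characteristics, and $\|G\|_q\le C\|f^i\|_q^2$. This gives the short-time bound in $L^\infty_q$. The Lipschitz property gives convergence in $Y$, and uniqueness.

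Differentiating the transport operator produces only the terms $\nabla_xf$, $\nabla_vf$ and $\nabla u\,\nabla_vf$. So (4.1), (4.2) and Gronwall's lemma bound the gradients of the iterates in $Z$. Restarting gives this bound on any interval on which $\|f\|_q$ is bounded.

Finally, $\delta f$ solves the transport equation with field $u_1$ and source $\delta Q-\delta u\cdot\nabla_vf_2$. Then (4.3) follows from (4.1). $\square$

Write $\|\cdot\|$ for the $L^2(\mathbb T^3)$ norm. We shall use the Gagliardo–Nirenberg inequality
$$\|\nabla u\|_{L^\infty}\le C\|\nabla u\|^{1/4}\|\nabla^2u\|_{L^6}^{3/4}.\tag{4.4}$$

**Lemma 4.2.** *Let $T\le2$ and $\tilde u\in\mathcal U_T$. Let $\rho\in[R^{-1},R]$ and $0\le f\in L^\infty(0,T;L^\infty_q)$ solve their equations with field $\tilde u$. Suppose that*
$$\sup_t\|\tilde u\|_{H^1}+\sup_{t,x}\int\langle v\rangle^2f\,dv\le A_0 .$$
*For divergence-free $u(0)\in H^2$, the linear problem*
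$$\rho(u_t+\tilde u\cdot\nabla u)-\Delta u+\nabla\pi=F:=j-n\tilde u,\qquad\operatorname{div}u=0,$$
*has a unique solution in $\mathcal U_T$. With $C_0=C_0(R,A_0)$,*
$$\|u\|_{\mathcal U_T}\le C_0(1+\|u(0)\|_{H^2})\exp\Big(C_0\int_0^T(\|\tilde u\|_{H^2}^2+\|\tilde u_t\|^2)\,dt\Big).\tag{4.5}$$

*Proof.* The moment equations give
$$F_t=-\operatorname{div}\int v\otimes vf\,dv-F+\tilde u\operatorname{div}j-n\tilde u_t .$$
Hence $\|F\|_{L^6}\le C_0$ and $\|F_t\|_{H^{-1}}\le C_0(1+\|\tilde u_t\|)$.

We estimate the Fourier–Galerkin approximations. Put $E=1+\|u\|_{H^1}^2+\|\sqrt\rho\,u_t\|^2$. We have $\|\tilde u\cdot\nabla u\|\le C_0\|\nabla u\|^{1/2}\|\nabla^2u\|^{1/2}$. So the equation gives $\|u\|_{H^2}^2\le C_0E$ and $E(0)\le C_0(1+\|u(0)\|_{H^2}^2)$.

Differentiate in time, test with $u_t$, and use $\rho_t=-\operatorname{div}(\rho\tilde u)$:
$$\frac12\frac d{dt}\|\sqrt\rho\,u_t\|^2+\|\nabla u_t\|^2=\langle F_t,u_t\rangle-\int\rho\tilde u\cdot\nabla\big(|u_t|^2+(\tilde u\cdot\nabla u)\cdot u_t\big)-\int\rho(\tilde u_t\cdot\nabla u)\cdot u_t .$$
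By the Hölder and Sobolev inequalities, the right side is at most
$$C\Big(\|F_t\|_{H^{-1}}+\|\tilde u\|_{L^\infty}\|u_t\|+(\|\tilde u\|_{H^1}^2+\|\tilde u_t\|)\|u\|_{H^2}\Big)\|u_t\|_{H^1}.$$
Together with $\frac d{dt}\|u\|_{H^1}^2\le2\|u\|_{H^1}\|u_t\|_{H^1}$, this gives
$$E'+\|\nabla u_t\|^2\le C_0(1+\|\tilde u\|_{H^2}^2+\|\tilde u_t\|^2)E.$$
Apply Gronwall's lemma and pass to the limit. The $L^6$ Stokes estimate and (4.4) then give $\|\nabla^2u\|_{L^6}\le C_0(1+\|u\|_{H^1}+\|u_t\|_{H^1})$, which completes (4.5). Uniqueness follows from the $L^2$ energy estimate. $\square$

**Proposition 4.3.** *Let $f_0$ be as in Lemma 4.1, let $R^{-1}\le\rho_0\le R$, and let $u_0\in H^2$ be divergence free. Then (1.1) has a unique local strong solution. Its existence time is bounded below in terms of $q$, $R$, $\|f_0\|_q$, $\|\nabla_{x,v}f_0\|_Z$ and $\|u_0\|_{H^2}$.*

*Proof.* Let $\mathcal B=\{\tilde u:\tilde u(0)=u_0,\ \|\tilde u\|_{\mathcal U_T}\le A\}$. For large $A$ it contains $e^{t\Delta}u_0$. Given $\tilde u\in\mathcal B$, solve for $\rho$ and $f$, and then for $u$ by Lemma 4.2.

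If $T$ is small depending on $A$, then $\|\tilde u\|_{H^1}\le\|u_0\|_{H^1}+1$ and $\|f\|_q\le2\|f_0\|_q+1$. So $C_0$ does not depend on $A$, and we can make the exponential in (4.5) at most $2$. Thus $\tilde u\mapsto u$ preserves $\mathcal B$ for large $A$ and small $T$.

Take two inputs. Then $(\partial_t+\tilde u_2\cdot\nabla)\delta\rho=-\operatorname{div}(\rho_1\delta\tilde u)$. Testing with a function transported by the Lipschitz, measure-preserving flow of $\tilde u_2$ gives
$$\Big|\int\delta\rho(t)\chi\Big|\le C\|\chi\|_{W^{1,3/2}}\int_0^t\|\delta\tilde u\|_{L^3}ds.\tag{4.6}$$
Put $\dot u_2=\partial_tu_2+\tilde u_2\cdot\nabla u_2$, which is bounded in $L^2H^1$. We have
$$\rho_1(\partial_t+\tilde u_1\cdot\nabla)\delta u-\Delta\delta u+\nabla\delta\pi=-\delta\rho\,\dot u_2-\rho_1\delta\tilde u\cdot\nabla u_2+\delta F.$$
Test with $\delta u$, and use (4.3), (4.6) and
$$\|\dot u_2\cdot\delta u\|_{W^{1,3/2}}\le C\|\dot u_2\|_{H^1}\|\delta u\|_{H^1},\qquad\|\delta F\|_{L^{6/5}}\le C(\|\delta f\|_Y+\|\delta\tilde u\|).$$
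The result is
$$\frac d{dt}\|\sqrt{\rho_1}\delta u\|^2+\|\delta u\|_{H^1}^2\le C\|\delta u\|^2+C\|\delta\tilde u\|^2+C(1+\|\dot u_2\|_{H^1}^2)\,t\int_0^t\|\delta\tilde u\|_{H^1}^2ds .$$
So the map has Lipschitz constant $C\sqrt T$ in $L^\infty L^2\cap L^2H^1$. The set $\mathcal B$ is complete for this metric, by weak lower semicontinuity. The contraction principle gives existence. The same estimate, applied to two strong solutions on successive short intervals, gives uniqueness. $\square$

## 5. Proofs of the main results

### Proof of Theorem 1

Consider the maximal strong solution.

*Step 1: energy and choice of constants.* Collisions conserve mass, momentum and energy, and the drag conserves total momentum. Since $q>5$, a cutoff in $v$ justifies the identity
$$\mathcal E'=-\mathcal D,\qquad\mathcal D=\|\nabla u\|^2+\iint|v-u|^2f.$$
Among constant vectors, $u_\infty$ minimizes the expression defining $\mathcal E$. Replace it by the mean of $u$ and use Poincaré's inequality:
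$$\mathcal E\le C(R+\|n\|_{L^\infty})\,\mathcal D .$$
Take $K=K(q,R)$ from Theorem 3.1. Since $n=\int g\,dw$, there is $c_0=c_0(q,R)>0$ such that
$$\mathcal E(t)\le\mathcal E(0)e^{-c_0t}\quad\text{as long as }\|g\|_q\le K.\tag{5.1}$$
Also $\mathcal E(0)\le C(\varepsilon^2+\lambda^2)$. Fix $\kappa=\min\{1/2,c_0/64\}$, and then any $\delta\le\delta_0$. Let $\varepsilon\le\delta/2$.

Suppose that the solution exists on $[0,T]$ and that
$$\mathcal I(T):=\|\nabla V_0\|_{L^\infty}^2+\int_0^Te^{4\kappa t}\|\nabla u\|_{L^\infty}^2dt\le\delta^2.\tag{5.2}$$
We shall show that $\mathcal I(T)\le\delta^2/2$ if $\varepsilon$ is small, independently of $T$ and $\lambda$.

The pair $\lambda^3f(t,\lambda x,\lambda v)$, $\lambda^{-1}u(t,\lambda x)$ solves the same kinetic equation, and its profile is $g(t,\lambda x,w)$. This scaling preserves $\|\nabla u\|_{L^\infty}$ and $\|\nabla V_0\|_{L^\infty}$. So (1.3) and (5.2) give (3.1). Theorem 3.1 shows that $\|g\|_q\le K$ on $[0,T]$, and (5.1) applies.

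*Step 2: uniform bounds on $u$.* The energy bounds $\|u\|$. Hence $\|u\|_{L^\infty}\le C(1+\|\nabla u\|_{L^\infty})$, and
$$\|V(t)\|_{L^\infty}\le\|V_0\|_{L^\infty}+\int_0^te^{s-t}\|u\|_{L^\infty}ds\le C.$$
Consequently $\int\langle v\rangle^2f\,dv\le C$.

By Cauchy–Schwarz, $\|j-nu\|^2\le\|n\|_{L^\infty}\mathcal D$. Testing the momentum equation with $u_t$ and using the Stokes estimate gives
$$\frac d{dt}\|\nabla u\|^2+c\|u_t\|^2+c\|\nabla^2u\|^2\le C\|\nabla u\|_{L^\infty}^2+C\mathcal D .$$
Thus $\sup_t\|u\|_{H^1}^2+\int_0^T(\|u_t\|^2+\|\nabla^2u\|^2)\,dt\le C$.

Every unit interval therefore contains a time at which $\|u\|_{H^2}\le C$. Apply (4.5) with $\tilde u=u$, starting from such a time or from $0$. With $I_k=[k,k+1]\cap[0,T]$, we get
$$\sup_{t\le T}\|u\|_{H^2}+\sup_k\int_{I_k}\|\nabla^2u\|_{L^6}^2dt\le C.\tag{5.3}$$

*Step 3: the viscous dissipation is small.* We claim that for every $\omega>0$,
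$$\int_0^T\|\nabla u\|^2dt\le\omega\tag{5.4}$$
if $\varepsilon$ is small, depending only on $q,R,\omega$.

The integral is at most $\mathcal E(0)\le C(\varepsilon^2+\lambda^2)$. This proves the claim when $\lambda\le\lambda_0(\omega)$.

Let $\lambda\ge\lambda_0$. By (5.1), there is $T_1(\omega)$ such that times after $T_1$ contribute at most $\omega/2$. In the rest of this step constants may depend on $\lambda_0$ and $T_1$.

Let $\bar f$ be the spatially homogeneous solution of the kinetic equation with field $0$ and datum $\lambda^{-3}g_0(0,v/\lambda)$. It is global, since its profile is the explicit function $\bar g$ of §3.3. By (1.2) and (1.3), $\|f_0-\bar f(0)\|_{L^\infty}\le C\varepsilon$. Interpolation with the $L^\infty_q$ bounds gives $\|f_0-\bar f(0)\|_Y\le C\varepsilon^\theta$. By (1.3) again, the momentum $\bar j(t)=e^{-t}\bar j(0)$ is $O(\varepsilon^\theta)$.

By (4.1) and (4.3), for $t\le\min\{T,T_1\}$,
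$$\frac12\frac d{dt}\|\sqrt\rho\,u\|^2+\|\nabla u\|^2\le\int j\cdot u\le C\Big(\varepsilon^\theta+\int_0^t\|u\|_{H^1}ds\Big)\|u\|_{H^1}.$$
Young's inequality and Gronwall's lemma bound $\|\sqrt\rho\,u\|^2+\int_0^t\|u\|_{H^1}^2ds$ by $C\varepsilon^{2\theta}$. This proves (5.4).

*Step 4: conclusion.* By (4.4), (5.1), (5.3) and (5.4),
$$\int_{I_k}\|\nabla u\|_{L^\infty}^2dt\le C\Big(\int_{I_k}\|\nabla u\|^2dt\Big)^{1/4}\le C\min\{\omega,e^{-c_0k}\}^{1/4}\le C\omega^{1/8}e^{-c_0k/8}.$$
Since $4\kappa\le c_0/16$, summation gives $\mathcal I(T)\le\varepsilon^2+C\omega^{1/8}$. Choose $\omega$, and then $\varepsilon$, so that this is at most $\delta^2/2$. By continuity, (5.2) holds throughout the maximal interval of existence.

On bounded time intervals, $\|f\|_q$ is controlled by $\|g\|_q\le K$. The norm $\|u\|_{H^2}$ is controlled by (5.3), and $\|\nabla_{x,v}f\|_Z$ by Lemma 4.1. So the solution is global, by Proposition 4.3.

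Part (i) follows from $\|g\|_q\le K$, from (5.1), and from interpolation with (5.3). Part (ii) follows from §3.1, Theorem 3.1 and §3.6. Its last assertion holds because $\delta\le\delta_0$ was arbitrary and $\iota\to0$ as $\delta\to0$. $\square$

### Proof of Corollary 2

We check (1.3) in each case.

(a) Since $f_0$ is nonnegative and $R$-Lipschitz, $\|f_0\|_{L^\infty}^9\le C\iint|v|^2f_0$. So the oscillation of $f_0$ is small. Its momentum is small by Cauchy–Schwarz.

(b) The oscillation is at most $2\varepsilon'$. The momentum equals $\iint v(f_0-f_*)$, which is small by interpolation with the $L^\infty_q$ bounds.

(c) The oscillation is at most $R\lambda$, and the momentum is at most $C(\lambda+\|V_0\|_{L^\infty})$.

For the additional regularity, fix $T$. Duhamel's formula and the lower bound on $f_0$ give $n\ge c_T>0$ on $[0,T]$. By (2.3), $|DG(m[f],v)|\le C_T\langle v\rangle^{-q}$. The differentiated kinetic equation is then a linear transport system for $\nabla_{x,v}f$. Its zero-order terms are bounded operators on both $Z$ and $L^\infty_q$, with norms integrable in time. It has a solution in $L^\infty_q\subset Z$ and only one in $Z$. Hence $f\in L^\infty(0,T;W^{1,\infty}_q)$.

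Since $\rho_0\in H^3\subset W^{1,\infty}$ and $\nabla u\in L^1L^\infty$, we have $\rho\in L^\infty W^{1,\infty}$. So both $\rho(u_t+u\cdot\nabla u)$ and $j-nu$ lie in $L^2H^1$. The Stokes estimate gives $u\in L^2H^3$. Together with $u_t\in L^2H^1$, this gives $u\in C([0,T];H^2)$. The standard $H^3$ transport estimate then gives $\rho\in C([0,T];H^3)$. $\square$

## References

1. Y.-P. Choi, J. Lee, S.-B. Yun, *Strong solutions to the inhomogeneous Navier–Stokes–BGK system*, arXiv:1909.10680.
2. Y.-P. Choi, S.-B. Yun, *Global existence of weak solutions for Navier–Stokes–BGK system*, arXiv:1801.08283.
3. Y.-P. Choi, J. Jung, *Local well-posedness for the compressible Navier–Stokes–BGK model in Sobolev spaces with exponential weight*, arXiv:2209.14729.
4. S.-B. Yun, *Cauchy problem for the Boltzmann–BGK model near a global Maxwellian*, J. Math. Phys. 51 (2010), 123514.
5. G.-C. Bae, G. Ko, D. Lee, S.-B. Yun, *Large amplitude problem of BGK model: relaxation to quadratic nonlinearity*, arXiv:2301.09857.
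6. S. Park, S.-B. Yun, *The Boltzmann–BGK model with nontrivial collision frequency near vacuum*, arXiv:2609.24600.
7. Y.-P. Choi, S. Song, *Global large-data solutions for the BGK equation with physical collision frequency in a slab*, arXiv:2610.08658.
8. D. Han-Kwan, A. Moussa, I. Moyano, *Large time behavior of the Vlasov–Navier–Stokes system on the torus*, arXiv:1902.03864.
9. H.-L. Li, L.-Y. Shou, Y. Zhang, *Exponential stability of the inhomogeneous Navier–Stokes–Vlasov system in vacuum*, arXiv:2311.06765.
10. R. Danchin, *Fujita–Kato solutions and optimal time decay for the Vlasov–Navier–Stokes system in the whole space*, arXiv:2405.09937.
11. Y.-P. Choi, B. Kwon, *Global well-posedness and large-time behavior for the inhomogeneous Vlasov–Navier–Stokes equations*, Nonlinearity 28 (2015), 3309–3336.
12. B. Perthame, M. Pulvirenti, *Weighted $L^\infty$ bounds and uniqueness for the Boltzmann BGK model*, Arch. Rational Mech. Anal. 125 (1993), 289–295.
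13. R. J. DiPerna, P.-L. Lions, *Global weak solutions of Vlasov–Maxwell systems*, Comm. Pure Appl. Math. 42 (1989), 729–757.
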